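\documentclass[a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ep{\epsilon}
\newcommand\NU{N_{U,H}}
\newcommand\tS{{\widetilde S}}
\newcommand\Esix{{\mathbf E}_6}
\newcommand\fl[1]{\lfloor #1\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Manin's conjecture\\for the $\Esix$ cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give an elementary proof of Manin's conjecture, with Peyre's constant
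  and the error term $O(B\log B)$, for the cubic surface
  $x_1x_2^2+x_2x_0^2+x_3^3=0$. The rational points are counted directly in
  the affine plane that remains when the line is removed. No universal
  torsor, exponential sum or contour integral is needed.
\end{abstract}

\section{Introduction}

Consider a Del Pezzo surface $S$ over $\QQ$ that has a dense set of rational
points and at worst rational double points. Write $U$ for the complement of
its lines and $H$ for an anticanonical height. According to Manin's
conjecture \cite{FMT}, the quantity
\[\NU(B):=\#\{\mathbf{x}\in U(\QQ)\mid H(\mathbf{x})\le B\}\]
should grow like $c_{S,H}B(\log B)^{r-1}$, with $r$ the Picard rank of the
minimal desingularization $\tS$. Peyre \cite{Peyre} predicted the value of
$c_{S,H}$.

Harmonic analysis confirms this for toric varieties \cite{BT} and for
equivariant compactifications of vector groups \cite{CLT02}. The first
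non-toric cubic surface for which the conjecture was proved is
\begin{equation}\label{eq:surface}
  S=\{x_1x_2^2+x_2x_0^2+x_3^3=0\}\subset\PP^3 .
\end{equation}
It has one singular point, of type $\Esix$, and one line,
$\ell=\{x_2=x_3=0\}$. Derenthal \cite{Der} obtained an asymptotic formula
with error term $O(B(\log B)^2)$. Independently, Joyce obtained
$O(B(\log B)^5)$ in his thesis (see the account in \cite{BBD}). By a
considerably finer analysis, de la Bret\`eche, Browning and Derenthal
\cite{BBD} reached $O_\ep(B^{10/11+\ep})$, and Derenthal and Frei \cite{DF}
treated imaginary quadratic fields. The proofs in \cite{Der}, \cite{BBD} and
\cite{DF} all pass to the universal torsor found by Hassett and Tschinkel
\cite{HT}, which has ten coordinates. They then remove coprimality conditions
by M\"obius inversion and control the resulting congruences by exponential
sums.

\bigskip

Our purpose is a short proof of Derenthal's theorem that avoids these steps.
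It also saves one logarithm, although it does not give the power saving of
\cite{BBD}.

\begin{theorem}\label{thm:main}
  Let $S$ be the surface \eqref{eq:surface}, let $U=S\setminus\ell$, and let
  $H(\mathbf{x})=\max_i|x_i|$ for coprime integral coordinates. There is a
  monic polynomial $Q$ of degree $6$ such that, for $B\ge2$,
  \[\NU(B)=c_{S,H}\,B\,Q(\log B)+O(B\log B).\]
  Here $c_{S,H}$ is Peyre's constant, and it equals
  \[\frac1{6220800}\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big)
  \int_{\RR^2}\frac{\dd x\dd y}{\max\{1,|x|,|y|,|y^2+x^3|\}}.\]
\end{theorem}

In Section~\ref{sec:conjecture} we identify $U$ with the affine plane and
express Peyre's constant by integrals of local heights. The key step is in
Section~\ref{sec:local}: the $p$-adic points of bounded local height form an
explicit disjoint union of \emph{cells}, which are rectangles whose vertical
fibres have been shifted. Section~\ref{sec:congruences} shows that rational
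points in cells can be counted like lattice points, with an error governed by
the side lengths. In Section~\ref{sec:summations} these errors are added up
in absolute value, and in Section~\ref{sec:proof} the main term is evaluated
by Dirichlet's hyperbola method.

Several ingredients have a history. Our main term is the volume of an adelic
height ball. This point of view and its link with Peyre's constant are taken
from Chambert-Loir and Tschinkel \cite{CLT02}, \cite{CLT10}; see \cite{TTT}
for its recent use on homogeneous spaces. Lemma~\ref{lem:count} adapts
Davenport's proof of the Lipschitz principle \cite{Dav}, and the word ``cell''
is borrowed from $p$-adic cell decomposition \cite{Denef}. The order of
summation and the parametrization of a cuspidal cubic modulo prime powers
both have counterparts on the torsor in \cite{Der}. There, a Gauss sum
estimate controls the distribution of squares to a large modulus. Here it is
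enough to know that the square class of a $p$-adic unit is determined modulo
$p$, or modulo $8$ if $p=2$.

\section{The Conjectured Constant}\label{sec:conjecture}

On $S$, the equation $x_2=0$ cuts out $\ell$. Hence
\[(x,y)\mapsto(y:-y^2-x^3:1:x)\]
is an isomorphism $\Aff^2\to U$. By the product formula,
\[H(x,y)=\prod_v h_v(x,y),\qquad
h_v(x,y):=\max\{1,|x|_v,|y|_v,|y^2+x^3|_v\},\]
where $v$ runs over the places of $\QQ$. We use Lebesgue measure on $\RR$ and
the Haar measure on $\QQ_p$ with $\Vol(\ZZ_p)=1$. Put
\[\omega_v:=\int_{\QQ_v^2}h_v^{-1}\dd x\dd y,\qquad
(\lambda_1,\dots,\lambda_7):=(2,3,3,4,4,5,6).\]

\begin{lemma}\label{lem:peyre}
  The Picard rank of $\tS$ is $7$, and
  $c_{S,H}=\alpha\,\omega_0\,\omega_\infty$, where
  \[\alpha:=\frac1{6!\prod_i\lambda_i}=\frac1{6220800},\qquad
  \omega_0:=\prod_p\Big(1-\frac1p\Big)^7\omega_p.\]
\end{lemma}

\begin{proof}
  We use the following facts from \cite[Propositions 3.4 and 3.5]{HT}. The
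  seven components of $\tS\setminus U$ form a basis of the geometric Picard
  group and generate the effective cone. Their dual graph is a tree with
  three arms, of lengths $1$, $2$ and $3$. The class $-K_\tS$ is the pull-back
  of $\mathcal O(1)$, and its coordinates in this basis are the $\lambda_i$.

  Peyre's constant is a product of three factors. The first is the integral
  of $e^{\langle K_\tS,t\rangle}/6!$ over the dual of the effective cone,
  namely
  \[\frac1{6!}\int_{\RR_{\ge0}^7}e^{-\sum_i\lambda_it_i}\dd t=\alpha.\]
  The dual graph has no non-trivial symmetry, so the Galois action on the
  Picard group is trivial. Thus the rank over $\QQ$ is $7$, and the second
  factor $\#H^1(\QQ,\Pic(\tS_{\overline\QQ}))$ is $1$.

  The third factor is the Tamagawa volume of the closure of $\tS(\QQ)$ in the
  adelic points. This closure is the whole space, because $\tS$ is rational
  and so satisfies weak approximation. The $L$-function of the Picard group
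  is $\zeta(s)^7$, which has leading coefficient $1$ at $s=1$ and gives the
  convergence factors $(1-1/p)^7$. On $U(\QQ_v)$, whose complement is a null
  set, the local measure is $\|\partial_x\wedge\partial_y\|_v\dd x\dd y$. The
  anticanonical sections $\partial_x\wedge\partial_y$ and $x_2$ have no zeros
  or poles on $\Aff^2$, so their ratio is a constant, which we may take to be
  $1$ by the product formula. As $\|x_2\|_v=h_v^{-1}$, the local volume is
  $\omega_v$.
\end{proof}

For $T\ge1$, let $R(T):=\{(x,y)\in\RR^2\mid h_\infty(x,y)\le T\}$. The region
$|y^2+x^3|\le1$ has finite area, since its slice at height $y$ has length
$O((1+|y|)^{-4/3})$. Stretching it by $T^{1/3}$ in $x$ and by $T^{1/2}$ in $y$
gives a region containing $R(T)$. Therefore $\Vol(R(T))\ll T^{5/6}$, and
\begin{equation}\label{eq:real}
  \int_{\RR^2}h_\infty^{-s}\dd x\dd y<\infty\qquad\text{for } s>5/6.
\end{equation}

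\section{The Local Heights}\label{sec:local}

Fix a prime $p$ and write $|\cdot|$ for $|\cdot|_p$. A \emph{ball} is a set
$a+p^m\ZZ_p$ with $a\in\QQ_p$ and $m\in\ZZ$. A \emph{cell of size $X\times Y$}
is a set
\[\{(x,y)\in\QQ_p^2\mid x\in D,\ y\in D(x)\},\]
where $D$ is a ball of volume $X$ and every $D(x)$ is a ball of volume $Y$.
The position of $D(x)$ may depend on $x$ in any way. By Fubini's theorem, a
measurable set that is a finite disjoint union of cells has volume $\sum XY$.

Let $q=p$ if $p$ is odd and $q=8$ if $p=2$, so that every element of
$1+q\ZZ_p$ is the square of a unit.

\begin{proposition}\label{prop:cells}
  For $k\ge0$, the set $V_k:=\{(x,y)\in\QQ_p^2\mid h_p(x,y)\le p^k\}$ is the
  disjoint union of
  \begin{itemize}
  \item one cell of size $p^{\fl{k/3}}\times p^{\fl{k/2}}$, and
  \item $\varphi(q)$ cells of size $(p^{2i}/q)\times p^{k-3i}$ for each integer
    $i$ with $3i\le k<6i$.
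  \end{itemize}
  Moreover, $V_0=V_1=\ZZ_p^2$.
\end{proposition}

\begin{proof}
  If $|x|^3\le p^k$, then $(x,y)\in V_k$ if and only if $|y|^2\le p^k$. This
  gives the first cell, which is $\ZZ_p^2$ for $k\le1$.

  If $|x|^3>p^k$, then $|y^2+x^3|\le p^k$ forces $|y|^2=|x|^3=p^{6i}$ for an
  integer $i$ with $6i>k$. The conditions $|x|,|y|\le p^k$ then say that
  $3i\le k$; no such $i$ exists for $k\le1$. Fix $i$, put $e=6i-k\ge1$, and
  write $(x,y)=(p^{-2i}a,p^{-3i}b)$. What remains is the condition that
  $(a,b)$ lies in
  \[E:=\{(a,b)\in(\ZZ_p^\times)^2\mid b^2+a^3\equiv0\bmod p^e\}.\]
  The map $t\mapsto(-t^2,t^3)$ is a bijection from $(\ZZ/p^e\ZZ)^\times$ to
  $E$ modulo $p^e$, with inverse $t=-b/a$. Hence $\Vol(E)=(1-1/p)p^{-e}$.

  Each fibre $E_a:=\{b\mid(a,b)\in E\}$ is a disjoint union of balls of volume
  $p^{-e}$. Since $E_{c^2a}=c^3E_a$ for every unit $c$, the number of these
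  balls depends only on $a$ modulo $q$. Number the balls in each fibre. As $a$
  runs through a class modulo $q$, the balls with a given number form a cell
  of size $q^{-1}\times p^{-e}$. These cells partition $E$, and comparing
  volumes shows that there are $q(1-1/p)=\varphi(q)$ of them. Returning to
  $(x,y)$ multiplies their sides by $p^{2i}$ and $p^{3i}$.
\end{proof}

Let $\Delta$ be the multiplicative function with
$\Delta(p^k):=\Vol\{h_p=p^k\}$, and let
\[F_p(s):=\sum_{k\ge0}\Delta(p^k)p^{-ks}=\int_{\QQ_p^2}h_p^{-s}\dd x\dd y.\]
The variable $s$ will always be real.

\begin{lemma}\label{lem:euler}
  For $s>5/6$, with $u=1/p$ and $z=p^{1-s}$, we have
  \begin{equation}\label{eq:euler}
    \frac{F_p(s)}{1-uz}=\frac{1+u(z+z^2+z^3+z^4)+u^2z^5}{1-uz^6}
    +(1-u)\sum_{i\ge1}u^i\sum_{k=3i}^{6i-1}z^k.
  \end{equation}
  In particular, $\omega_p=F_p(1)=1+7/p+1/p^2$.
\end{lemma}

\begin{proof}
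  The left-hand side is $\sum_k\Vol(V_k)p^{-k}z^k$, and
  Proposition~\ref{prop:cells} gives
  \[\Vol(V_k)p^{-k}=u^{k-\fl{k/2}-\fl{k/3}}+(1-u)\sum_{i:\,3i\le k<6i}u^i.\]
  The first exponent is $0,1,1,1,1,2$ for $k=0,\dots,5$, and it increases by
  $1$ when $k$ increases by $6$. This proves \eqref{eq:euler}. For $z=1$ we
  get
  \[F_p(1)=1+4u+u^2+(1-u)^2\sum_{i\ge1}3iu^i=1+7u+u^2.\qedhere\]
\end{proof}

\section{Congruences}\label{sec:congruences}

Suppose that for each $p$ we are given a ball $D_p\subset\QQ_p$, equal to
$\ZZ_p$ for almost all $p$, and let $X=\prod_p\Vol(D_p)$. After clearing
denominators, the Chinese remainder theorem shows that the rational numbers
lying in every $D_p$ form a progression $a+X^{-1}\ZZ$. So for each bounded
interval $I\subset\RR$,
\begin{equation}\label{eq:progression}
  \#\{x\in\QQ\cap I\mid x\in D_p\text{ for all }p\}=X\Vol(I)+O(1).
\end{equation}

\begin{lemma}\label{lem:count}
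  For each $p$, let $C_p\subset\QQ_p^2$ be a cell of size $X_p\times Y_p$,
  with $C_p=\ZZ_p^2$ for almost all $p$. Put $X=\prod_pX_p$ and
  $Y=\prod_pY_p$. For $T\ge1$, the number of points of $\QQ^2\cap R(T)$ that
  lie in every $C_p$ is
  \[XY\Vol(R(T))+O((X+Y)T+1),\]
  with an absolute implied constant.
\end{lemma}

\begin{proof}
  The set $R(T)$ lies in $[-T,T]^2$. It meets each vertical line in at most
  two intervals, and each horizontal line in at most one. Let $A$ be the set
  of $x\in\QQ\cap[-T,T]$ that lie in the first projection of every $C_p$. By
  \eqref{eq:progression}, $\#A\ll XT+1$.

  For each $x\in A$, the cells confine $y$ to balls of volumes $Y_p$. Applying
  \eqref{eq:progression} to $y$ and summing over $x$, we find that the number
  of points is
  \[Y\int_{-T}^T\#\{x\in A\mid(x,y)\in R(T)\}\dd y+O(XT+1).\]
  By \eqref{eq:progression} again, the integrand is
  $X\Vol\{x\in\RR\mid(x,y)\in R(T)\}+O(1)$.
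\end{proof}

\section{Summations}\label{sec:summations}

We sort the points $(x,y)\in\QQ^2$ by the positive integer
$n=\prod_ph_p(x,y)$. This gives $\NU(B)=\sum_{n\le B}N_n$, where for
$n=\prod_pp^{k_p}$,
\[N_n:=\#\{(x,y)\in\QQ^2\cap R(B/n)\mid h_p(x,y)=p^{k_p}\text{ for all }p\}.\]

\subsection{Summation over $x$ and $y$}

By Proposition~\ref{prop:cells}, the characteristic function of $\{h_p=p^k\}$
is a signed sum of characteristic functions of cells. For $k=0$ we take the
single cell $\ZZ_p^2$. For $k=1$ we take the empty sum. For $k\ge2$ we take
the cells of $V_k$ with sign $+$ and those of $V_{k-1}$ with sign $-$. In each
case, the sum of $\pm XY$ over these cells is $\Delta(p^k)$. Let $\rho_1(p^k)$
and $\rho_2(p^k)$ be the sums of $X$ and of $Y$ over the same cells, without
signs, and extend $\rho_1$ and $\rho_2$ multiplicatively.

Multiply the signed sums over all $p$, expand, and apply
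Lemma~\ref{lem:count} with $T=B/n$ to each term. All our cells have $Y\ge1$,
so the $1$ in the error term can be dropped. For $n\le B$ we obtain
\begin{equation}\label{eq:Nn}
  N_n=\Delta(n)\Vol(R(B/n))+O\Big(B\,\frac{\rho_1(n)+\rho_2(n)}n\Big).
\end{equation}

\subsection{Summation over $n$}

For $t>0$, put $M(t):=\sum_{n\le t}\Delta(n)$.

\begin{lemma}\label{lem:volume}
  For $B\ge2$,
  \[\NU(B)=\int_{\RR^2}M(B/h_\infty)\dd x\dd y+O(B\log B).\]
\end{lemma}

\begin{proof}
  The main terms in \eqref{eq:Nn} add up to the integral. To bound the error
  terms, let $\sigma_1(k)$ and $\sigma_2(k)$ be the sums of $X$ and of $Y$ over
  the cells of $V_k$. Proposition~\ref{prop:cells} gives
  \begin{align*}
    \sum_{k\ge2}\frac{\sigma_1(k)}{p^k}
    &\le\sum_{k\ge2}p^{\fl{k/3}-k}+\sum_{i\ge1}\sum_{k\ge3i}p^{2i-k}
    =\frac1p+O\Big(\frac1{p^2}\Big),\\
    \sum_{k\ge2}\frac{\sigma_2(k)}{p^k}
    &=\sum_{k\ge2}p^{\fl{k/2}-k}+\varphi(q)\sum_{i\ge1}3i\,p^{-3i}
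    =\frac1p+O\Big(\frac1{p^2}\Big).
  \end{align*}
  The term $1/p$ comes from $(i,k)=(1,3)$ in the first line and from $k=2$ in
  the second. For $j=1,2$ we have $\rho_j(p)=0$, $\sigma_j(1)=1$, and
  $\rho_j(p^k)=\sigma_j(k)+\sigma_j(k-1)$ when $k\ge2$. Hence
  \[\sum_{k\ge1}\frac{\rho_j(p^k)}{p^k}
  =\frac1{p^2}+\Big(1+\frac1p\Big)\sum_{k\ge2}\frac{\sigma_j(k)}{p^k}
  =\frac1p+O\Big(\frac1{p^2}\Big),\]
  and Mertens' estimate yields
  \[\sum_{n\le B}\frac{\rho_j(n)}n
  \le\prod_{p\le B}\Big(1+\frac1p+O\Big(\frac1{p^2}\Big)\Big)\ll\log B.
  \qedhere\]
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

It remains to evaluate $M(t)$. Call a real arithmetic function $f$
\emph{regular} if $\sum_n|f(n)|n^{-s}$ converges for all $s>1$, and if there
are a polynomial $P_f$ and a number $\delta>0$ such that
\[M_f(t):=\sum_{n\le t}f(n)=tP_f(\log t)+O(t^{1-\delta})\qquad(t\ge1).\]
The next lemma is the classical hyperbola method.

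\begin{lemma}\label{lem:hyperbola}
  If $f$ and $g$ are regular, so is their Dirichlet convolution $f*g$.
\end{lemma}

\begin{proof}
  The convergence condition is clear. Choose $\delta\in(0,1)$ that works for
  both functions. With $w=\sqrt t$,
  \[M_{f*g}(t)=\sum_{n\le w}f(n)M_g(t/n)+\sum_{n\le w}g(n)M_f(t/n)
  -M_f(w)M_g(w).\]
  We claim that each of the three terms is $t$ times a polynomial in $\log t$,
  up to $O(t^{1-\delta/3})$. For the last term this is immediate. The first is
  \[t\sum_{n\le w}\frac{f(n)}nP_g(\log t-\log n)
  +O\Big(tw^{-\delta}\sum_{n\le w}\frac{|f(n)|}n\Big).\]
  For any $\ep>0$, the convergence condition gives
  $\sum_{n\le w}|f(n)|/n\ll_\ep w^\ep$. By partial summation, each sum
  $\sum_{n\le w}f(n)(\log n)^j/n$ is a polynomial in $\log w$ up to
  $O_\ep(w^{-\delta+\ep})$. This proves the claim for the first term, and the
  second is symmetric.
\end{proof}

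\begin{lemma}\label{lem:M}
  The function $\Delta$ is regular, and $P_\Delta$ has degree $6$ and leading
  coefficient $\alpha\,\omega_0$.
\end{lemma}

\begin{proof}
  Define a multiplicative function $g$ by
  \[\sum_{k\ge0}g(p^k)p^{-ks}=F_p(s)\prod_{i=1}^7(1-uz^{\lambda_i}),\qquad
  u=1/p,\quad z=p^{1-s}.\]
  By \eqref{eq:euler}, the right-hand side is a power series
  $\sum c_{jk}u^jz^k$ whose coefficients do not depend on $p$. Only terms with
  $k\le6j$ occur, and $\sum|c_{jk}|\theta^j$ converges for $0\le\theta<1$. In
  the expansion of $F_p(s)$, the coefficient of $u^0$ is $1$, and that of $u$
  is
  \[-z+(z+z^2+z^3+z^4)+z^6+(z^3+z^4+z^5)=\sum_iz^{\lambda_i}.\]
  Therefore $c_{1k}=0$ for all $k$. At $s=23/24$ we have $u^jz^k\le p^{-3j/4}$
  whenever $k\le6j$, so
  \[\sum_{k\ge1}|g(p^k)|p^{-23k/24}\le\sum_{j\ge2}\sum_k|c_{jk}|p^{-3j/4}
  \ll p^{-3/2}.\]
  It follows that $G(s):=\sum_ng(n)n^{-s}$ converges absolutely at $s=23/24$.
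  In particular, $g$ is regular with $P_g=0$, and $G(1)=\omega_0>0$.

  Next, $\prod_p(1-uz^\lambda)^{-1}=\zeta(1+\lambda(s-1))$ is the Dirichlet
  series of the function $e_\lambda$ that equals $m^{\lambda-1}$ at
  $m^\lambda$ and vanishes elsewhere. This function is regular, since
  \[\sum_{m^\lambda\le t}m^{\lambda-1}=t/\lambda+O(t^{1-1/\lambda}).\]
  By Lemma~\ref{lem:hyperbola}, $\Delta=g*e_{\lambda_1}*\dots*e_{\lambda_7}$
  is regular.

  Finally, write $P_\Delta(T)=\sum_jb_jT^j$ and let $s$ decrease to $1$. On the
  one hand,
  \[\sum_n\frac{\Delta(n)}{n^s}=s\int_1^\infty\frac{M(t)}{t^{s+1}}\dd t
  =s\sum_j\frac{j!\,b_j}{(s-1)^{j+1}}+O(1).\]
  On the other hand,
  \[\sum_n\frac{\Delta(n)}{n^s}=G(s)\prod_i\zeta(1+\lambda_i(s-1))
  \sim\frac{\omega_0}{(s-1)^7\prod_i\lambda_i}.\]
  So $P_\Delta$ has degree $6$, and $b_6=\alpha\,\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
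  By Lemma~\ref{lem:M}, there is a $\delta\in(0,1/6)$ with
  \[M(t)=tP_\Delta(\log t)+O(t^{1-\delta})\]
  for $t\ge1$. The same estimate holds for $0<t<1$, where $M(t)=0$ and
  $t^\delta P_\Delta(\log t)$ is bounded. Insert it into
  Lemma~\ref{lem:volume}. By \eqref{eq:real}, its error term contributes
  $O(B^{1-\delta})$, and so
  \[\NU(B)=B\int_{\RR^2}\frac{P_\Delta(\log B-\log h_\infty)}{h_\infty}
  \dd x\dd y+O(B\log B).\]
  Again by \eqref{eq:real}, each function $(\log h_\infty)^j/h_\infty$ is
  integrable. The integral is therefore a polynomial of degree $6$ in
  $\log B$ with leading coefficient $\alpha\,\omega_0\,\omega_\infty$. This
  coefficient is $c_{S,H}$ by Lemma~\ref{lem:peyre}, and it has the stated
  value by Lemma~\ref{lem:euler}.
\end{proof}

\begin{thebibliography}{FMT89}

\bibitem[BBD07]{BBD}
R.~de~la Bret\`eche, T.~D. Browning and U.~Derenthal,
\emph{On Manin's conjecture for a certain singular cubic surface},
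Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 1--50.

\bibitem[BT98]{BT}
V.~V. Batyrev and Yu. Tschinkel,
\emph{Manin's conjecture for toric varieties},
J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem[CLT02]{CLT02}
A.~Chambert-Loir and Yu. Tschinkel,
\emph{On the distribution of points of bounded height on equivariant
compactifications of vector groups},
Invent. Math. \textbf{148} (2002), 421--452.

\bibitem[CLT10]{CLT10}
A.~Chambert-Loir and Yu. Tschinkel,
\emph{Igusa integrals and volume asymptotics in analytic and adelic geometry},
Confluentes Math. \textbf{2} (2010), 351--429.

\bibitem[Dav51]{Dav}
H.~Davenport,
\emph{On a principle of Lipschitz},
J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem[Den86]{Denef}
J.~Denef,
\emph{$p$-adic semi-algebraic sets and cell decomposition},
J. Reine Angew. Math. \textbf{369} (1986), 154--166.

\bibitem[Der05]{Der}
U.~Derenthal,
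\emph{Manin's conjecture for a certain singular cubic surface},
arXiv:math/0504016.

\bibitem[DF13]{DF}
U.~Derenthal and C.~Frei,
\emph{On Manin's conjecture for a certain singular cubic surface over
imaginary quadratic fields},
arXiv:1311.2809.

\bibitem[FMT89]{FMT}
J.~Franke, Yu.~I. Manin and Yu. Tschinkel,
\emph{Rational points of bounded height on Fano varieties},
Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[HT04]{HT}
B.~Hassett and Yu. Tschinkel,
\emph{Universal torsors and Cox rings},
in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math.
\textbf{226}, Birkh\"auser, 2004, 149--173. Numbering as in
arXiv:math/0308182.

\bibitem[Pey95]{Peyre}
E.~Peyre,
\emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano},
Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem[TTT26]{TTT}
R.~Takloo-Bighash, S.~Tanimoto and Yu. Tschinkel,
\emph{Manin's conjecture for equivariant compactifications of algebraic groups
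and homogeneous spaces},
arXiv:2612.37749.

\end{thebibliography}

\end{document}
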